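\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{From Toda to KdV: optimal asymptotics\\ of the entire spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Jacobi matrices of periodic Toda chains with $N$ particles near
the equilibrium. For states obtained by sampling two $C^2$-functions at
amplitude $N^{-2}$, Bambusi, Kappeler and Paul proved that the first and last
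$N^\eta$ eigenvalues, $\eta<1/2$, are governed by two Hill operators. We show
that the eigenvalues $\lambda_n^\pm$ of these operators describe the entire
spectrum through the formula $\pm2\cos(\sqrt{\lambda_n^\pm}/2N)$. The error is
uniformly $O(N^{-3})$, and it becomes $O(N^{-4})$ if one of the two functions
is shifted by half a mesh. The formula extends to every amplitude
$\eps\le1$, with error $O(\eps^2+\eps N^{-2})$, and to arbitrary states bounded
in a discrete $H^s$-norm, $-1\le s\le1$, with error $O(N^{-3-s})$. All these
orders are optimal, and $H^{-1}$ is the threshold for convergence to the Hill
spectra. We also obtain asymptotics of the discriminant along the whole
spectrum.
\end{abstract}

\section{Introduction}

Small long waves of the Toda lattice, and more generally of Fermi--Pasta--Ulam
(FPU) chains, are approximated by two counter-propagating solutions of the
Korteweg--de Vries (KdV) equation \cite{SW,BP}. In the periodic setting the
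integrals of motion of the Toda lattice are the eigenvalues of a Jacobi matrix,
and those of KdV are the eigenvalues of a Hill operator. The link between them
was found by Bambusi, Kappeler and Paul \cite{BKP1}. For chains of $N$
particles obtained by sampling two $C^2$-functions at amplitude $N^{-2}$, they
constructed two Hill operators, one for each edge of the spectrum of the Jacobi
matrix. In \cite{BKP2} they deduced asymptotics of the Toda actions and
frequencies. To our knowledge their spectral estimates have not been improved
since; see \cite{BCM} for a recent survey of the subject.

The main theorem of \cite{BKP1} has three limitations. First, the Hill
operators account for at most $N^\eta$ eigenvalues at each edge, with
$\eta<1/2$. Second, the errors depend on where the edges are cut off from the
bulk, and never reach $N^{-3}$ at the edges or $N^{-5/2}$ in the bulk. Third,
the states have to be samples of regular functions at one particular amplitude.
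The purpose of this paper is to remove these limitations. We give one formula
for each half of the spectrum and determine the exact order of its error. We do
this for sampled data of any amplitude, and for arbitrary states down to the
regularity $H^{-1}$.

Two other lines of work are related. When the off-diagonal entries are
constant, the Jacobi matrix is the usual finite difference approximation of a
Schr\"odinger operator. Paine, de Hoog and Anderssen \cite{PHA} observed that,
for smooth potentials and mesh size $h$, subtracting the error of the free
problem reduces the error of the $n$-th eigenvalue from $O(n^4h^2)$ to
$O(nh^2)$. Refinements and other boundary conditions, including periodic ones,
are treated in \cite{AH,An}. The cosine in our formula plays the role of this
correction. Norm resolvent convergence of such discretizations, which concerns
bounded parts of the limiting spectrum, is proved in \cite{NT,CGJ}. On the
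dynamical side, Koch and Liu \cite{KL1,KL2} have recently justified the KdV
limit of the Toda lattice on the line at low regularity. We do not study the
convergence of solutions here.

Let us finally comment on the FPU problem. Our estimates cover the regime where
the amplitude is fixed and $N\to\infty$, in which the error is of the order of
the energy per particle. They also cover all states of energy $O(N^{-3})$. This
class is invariant under the Toda flow, so that the Hill spectra attached to a
Toda solution turn out to be almost conserved for all times.

\section{Statement of main results}

The Toda lattice of period $N\ge2$ has the Hamiltonian
\[
\mathcal H=\frac12\sum_{n=1}^Np_n^2+\sum_{n=1}^Ne^{q_n-q_{n+1}} .
\]
Its Flaschka coordinates $b_n=-p_n$ and $a_n=e^{(q_n-q_{n+1})/2}$ are
$N$-periodic. Let $Q(b,a)$ be the operator
\[
(Qy)_n=a_{n-1}y_{n-1}+b_ny_n+a_ny_{n+1}
\]
on $2N$-periodic sequences. Its eigenvalues
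$\lambda_0^N\le\dots\le\lambda^N_{2N-1}$ are conserved by the flow. For a real
potential $q$ of period $1/2$ we write
$\lambda_0(q)<\lambda_1(q)\le\lambda_2(q)<\cdots$ for the eigenvalues of
$-\partial_x^2+q$ on $\T=\R/\Z$. Note that $\cos\sqrt\lambda$ is an entire
function of $\lambda$.

For $0<s\le2$ let $C_0^s$ be the space of real functions on $\T$ with mean zero
which are H\"older continuous of exponent $s$ if $s\le1$, and whose derivative
is H\"older continuous of exponent $s-1$ if $s>1$. Thus $C_0^2$ contains the
space used in \cite{BKP1}. For $\alpha,\beta\in C_0^s$ consider the states
\be\label{sample}
b_n=\eps\beta(n/N),\qquad a_n=1+\eps\alpha(n/N)
\ee
and the potentials
\[
q_\pm(x)=-2\alpha(2x)\mp\beta(2x),\qquad
\tilde q_\pm(x)=-2\alpha\Big(2x-\frac1{2N}\Big)\mp\beta(2x).
\]
The shift in $\tilde q_\pm$ reflects that $a_n$ belongs to the midpoint of the
sites $n$ and $n+1$. Put
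\[
\lambda_n^\pm=\lambda_n(4N^2\eps\,q_\pm),\qquad
\tilde\lambda_n^\pm=\lambda_n(4N^2\eps\,\tilde q_\pm).
\]
For $\eps=(2N)^{-2}$ the $\lambda_n^\pm$ are the Hill eigenvalues of
\cite{BKP1}.

\begin{theorem}\label{T1}
Let $0<s\le2$, $\alpha,\beta\in C_0^s$, $N\ge2$ and $0<\eps\le1$. If $s<1$,
assume that $\eps\le1/N$. Then for all $0\le n\le N-1$,
\begin{align*}
\lambda_n^N&=-2\cos\frac{\sqrt{\tilde\lambda_n^-}}{2N}+O(\eps^2+\eps N^{-s}),\\
\lambda_{2N-1-n}^N&=\phantom{-}2\cos\frac{\sqrt{\tilde\lambda_n^+}}{2N}
+O(\eps^2+\eps N^{-s}).
\end{align*}
The same formulas hold with $\lambda_n^\pm$ in place of $\tilde\lambda_n^\pm$
and the error $O(\eps^2+\eps N^{-\min(s,1)})$. The estimates are uniform in
$n,N,\eps$ and on bounded subsets of $C_0^s$.
\end{theorem}

In the setting of \cite{BKP1}, where $s=2$ and $\eps=(2N)^{-2}$, all $2N$
eigenvalues are thus determined up to $O(N^{-3})$ by $q_\pm$, and up to
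$O(N^{-4})$ by $\tilde q_\pm$. In terms of edges and bulk one gets the
following.

\begin{corollary}\label{C1}
Let $\eps=(2N)^{-2}$. Uniformly on bounded subsets of $C_0^2$ one has, for
$0\le n\le N-1$,
\[
\lambda_n^N=-2+\frac{\lambda_n^-}{4N^2}+O\Big(\frac1{N^3}+\frac{n^4}{N^4}\Big),
\quad
\lambda_{2N-1-n}^N=2-\frac{\lambda_n^+}{4N^2}
+O\Big(\frac1{N^3}+\frac{n^4}{N^4}\Big),
\]
and, for $1\le\ell\le N-1$ and $n=2\ell-1,2\ell$,
\[
\lambda_n^N=-2\cos\frac{\ell\pi}N+O\Big(\frac1{N^2\min(\ell,N-\ell)^2}\Big).
\]
\end{corollary}

\begin{remark}\rm
(i) In \cite[Theorem 2.1]{BKP1} the errors are $O(F^2N^{-3})$ for $n\le2F$ and
$O(N^{-2}F^{-1})$ for $F<\ell<N-F$, where $F=F(N)\to\infty$ and
$F\le N^\eta$ with $\eta<1/2$. Corollary \ref{C1} improves both for every such
$F$. The term $n^4N^{-4}$ is the Taylor remainder of the cosine, which explains
the restriction $\eta<1/2$.

(ii) The second discretization proposed in \cite{BKP1} has
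\[
a_n=\exp\Big(\eps N\int_{n/N}^{(n+1)/N}\alpha\Big)
=1+\eps\alpha\Big(\frac{n+1/2}N\Big)+O(\eps^2+\eps N^{-s}).
\]
Applying Theorem \ref{T1} to $\alpha(\cdot+\frac1{2N})$, one sees that in this
case the unshifted potentials $q_\pm$ already give the error
$O(\eps^2+\eps N^{-s})$.
\end{remark}

We turn to arbitrary states. Call $(b,a)$ \emph{normalized} if the means
$\bar b=\frac1N\sum_1^Nb_n$ and $\bar a=\frac1N\sum_1^Na_n$ equal $0$ and $1$.
This is no restriction, since
\be\label{normal}
Q(b,a)=\bar b+\bar a\,Q(b^\circ,a^\circ),\qquad
b^\circ=(b-\bar b)/\bar a,\quad a^\circ=a/\bar a .
\ee
Write a normalized state as $b_n=\beta_n/4N^2$, $a_n=1+\alpha_n/4N^2$, and let
$w=(\alpha_n,\beta_n)_n$. For $j\in\Z$ set
\[
\hat\beta_j=\frac1N\sum_{n=1}^N\beta_ne^{-2\pi ijn/N},\qquad
\hat\alpha_j=\frac1N\sum_{n=1}^N\alpha_ne^{-2\pi ij(n+1/2)/N},
\]
and define
\[
\|w\|_s^2=\sum_{1\le|j|\le N/2}|j|^{2s}\big(|\hat\alpha_j|^2+|\hat\beta_j|^2\big).
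\]
Fix a smooth even real function $\chi$ with $\chi=1$ on $[-4,4]$ and $\chi=0$
outside $[-5,5]$. To the state we attach the real trigonometric polynomials
\be\label{qN}
q_\pm^N(x)=\sum_{j\ne0}\chi\Big(\frac{2\pi j}N\Big)
\frac{\pi j/N}{\sin(\pi j/N)}\,(-2\hat\alpha_j\mp\hat\beta_j)\,e^{4\pi ijx},
\ee
and we consider the errors
\[
e_n^-=\Big|\lambda_n^N+2\cos\frac{\sqrt{\lambda_n(q_-^N)}}{2N}\Big|,\qquad
e_n^+=\Big|\lambda_{2N-1-n}^N-2\cos\frac{\sqrt{\lambda_n(q_+^N)}}{2N}\Big| .
\]

\begin{theorem}\label{T2}
For every $R>0$ there are $C$ and $N_0$ such that for $N\ge N_0$, every
normalized state with $\|w\|_{-1}\le R$, all $0\le n\le N-1$ and all
$-1\le s\le1$,
\[
e_n^\pm\le\frac C{N^4}\Big(\|w\|_0^2+(1+n)^{1-s}\|w\|_{-1}\|w\|_s\Big)
\le\frac{2C}{N^{3+s}}\,\|w\|_{-1}\|w\|_s .
\]
\end{theorem}

\begin{corollary}\label{C2}
{\rm(i)} Let $\alpha,\beta\in H^{-1}(\T)$ be real with mean zero. Let $w^N$ be
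normalized states whose coefficients satisfy
\[
\sum_{1\le|j|\le N/2}j^{-2}\big(|\hat\alpha^N_j-\hat\alpha_j|^2
+|\hat\beta^N_j-\hat\beta_j|^2\big)\to0 .
\]
Then $\max_ne_n^\pm=o(N^{-2})$, and for every fixed $n$,
\[
4N^2(\lambda_n^N+2)\to\lambda_n(q_-),\qquad
4N^2(2-\lambda^N_{2N-1-n})\to\lambda_n(q_+).
\]
{\rm(ii)} Consider a Toda solution with total momentum zero and
$\mathcal H\le N+RN^{-3}$, where $N\ge N_0(R)$. Let $q_\pm^N(t)$ be the
potentials of $(b^\circ(t),a^\circ(t))$. Then for all $t\in\R$ and
$0\le n\le N-1$,
\[
|\lambda_n(q_\pm^N(t))-\lambda_n(q_\pm^N(0))|\le C(R)\,(1+n)N^{-2}.
\]
\end{corollary}

The next theorem says that none of the terms in Theorems \ref{T1} and \ref{T2}
can be improved. Its items (i) and (ii) refer to the first formula of
Theorem \ref{T1}, and $c$ denotes positive constants.

\begin{theorem}\label{T3}
{\rm(i)} For all $s,N,\eps$ there are data in a fixed bounded subset of $C_0^s$
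for which the error is at least $\eps N^{-s}$. There are fixed trigonometric
polynomials for which, for every $\eps$, the error at $n=0$ has a limit
$\ge\eps^2/12$ as $N\to\infty$.

{\rm(ii)} Let $\eps=(2N)^{-2}$. There are fixed trigonometric polynomials for
which the error with $\lambda_0^-$ is at least $cN^{-3}$ for large $N$. There
are others for which the error with $\tilde\lambda_1^-$ is at least $cN^{-4}$
for large $N$.

{\rm(iii)} Let $-1\le s\le1$. There are $R,\ell_0$ such that for
$\ell_0\le\ell\le N/5-1$ some normalized state with $\|w\|_s\le R$ has
$e_{2\ell}^-\ge cN^{-4}\ell^{1-s}$. For large even $N$, some normalized state
with $\|w\|_s\le R$ has $e_0^-\ge cN^{-4-2s}$.

{\rm(iv)} There are normalized states, $N$ even, with $\|w^N\|_{-1}$ bounded
and $\|w^N\|_s\to0$ for all $s<-1$, but $4N^2(\lambda_0^N+2)\to-1$.
\end{theorem}

Finally, let $\Delta_N(\mu)$ be the discriminant of $Qy=\mu y$, that is, the
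trace of the shift by $N$ on the space of all its solutions on $\Z$. Let
$\Delta(\lambda,q)$ be the discriminant of $-u''+qu=\lambda u$ for the period
$1/2$.

\begin{theorem}\label{T4}
Let $R>0$ and $N\ge N_0(R)$. For normalized states with $\|w\|_0\le R$ and
complex $z$ with $|z|\le10N/3$ and $|\mathrm{Im}\,z|\le R$, uniformly,
\begin{align*}
\Delta_N\Big(-2\cos\frac z{2N}\Big)&=(-1)^N\Delta(z^2,q_-^N)
+O\Big(\frac{N^{-2}}{1+|z|}\Big),\\
\Delta_N\Big(2\cos\frac z{2N}\Big)&=\Delta(z^2,q_+^N)
+O\Big(\frac{N^{-2}}{1+|z|}\Big).
\end{align*}
For the states \eqref{sample} with $\eps=(2N)^{-2}$ and $C_0^s$-norms at most
$R$, the same holds with $\tilde q_\pm$ and $N^{-s}$ in place of $q_\pm^N$ and
$N^{-2}$. It also holds with $q_\pm$ and $N^{-\min(s,1)}$.
\end{theorem}

Since $10/3>\pi$, the two formulas together cover the whole spectrum. On the
boxes of \cite[Theorem 2.3]{BKP1}, where $|\lambda|=O(N^{1/2})$, they give
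$\Delta_N(-2+\lambda/4N^2)=(-1)^N\Delta(\lambda,q_-)+O(N^{-1})$. The bound
obtained there is never better than $N^{-1/2}$.

\medskip

{\em Organisation of paper:} In Section \ref{KP} the eigenvalue equation of $Q$
is rewritten as a Schr\"odinger equation with point interactions. In Section
\ref{Liou} these are removed by a change of variables, which leads to our main
tool, Proposition \ref{key}. Theorem \ref{T1} is proved in Section \ref{eig},
Theorem \ref{T2} in Section \ref{rough}, Theorem \ref{T3} in Section \ref{opt}
and Theorem \ref{T4} in Section \ref{disc}. The appendix contains bounds on
eigenfunctions.

\medskip

{\em Methods:} In contrast to \cite{BKP1} we use no quasimodes. We compare the
indices of quadratic forms at one energy at a time, so that clusters of
eigenvalues cause no difficulty. The correspondence between Jacobi matrices and
Kronig--Penney models is well known \cite{BFLT,Ex}, the Liouville
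transformation is classical, and the quasi-derivative used in the appendix is
that of \cite{SS}. What is new is an energy dependent Liouville transformation
which replaces the point interactions by an energy \emph{independent} potential,
up to a quadratic remainder.

\section{Jacobi matrices as Kronig--Penney operators}\label{KP}

In this section and the next the mesh size is $1$. We write
\[
A_n=a_n-1,\qquad M_n=|b_n|+|A_n|,
\]
and assume that $\max_nM_n\le\delta$, where $\delta\le1/10$ is a sufficiently
small absolute constant. Let
\[
\Phi(E)=-2\cos k,\qquad c(E)=\frac k{\sin k}=\frac1{\Phi'(E)},\qquad k^2=E .
\]
The function $c$ is holomorphic without zeros for $|E|<\pi^2$, and positive for
real $E$ in this disc. We always take $|E|\le3$. The formulas below are even in
$k$ and are understood by continuity at $k=0$.

Multiplication by $(-1)^n$ conjugates $Q(b,a)$ to $J:=Q(b,-a)=-Q(-b,a)$. Hence
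\be\label{sym}
\lambda^N_{2N-1-n}(b,a)=-\lambda^N_n(-b,a),\qquad
\Delta_N(-\mu;b,a)=(-1)^N\Delta_N(\mu;-b,a).
\ee
As $b\mapsto-b$ exchanges the potentials with subscripts $+$ and $-$, it
suffices to prove all statements for the left half of the spectrum.

With $c=c(E)$, define the measure $W=\sum_{p\in\Z/2}W_p\delta_p$ by
\be\label{W}
W_n=c\,(b_n+A_n+A_{n-1}),\qquad W_{n+1/2}=-2c\,(1+\cos k)\frac{A_n}{a_n}.
\ee

\begin{lemma}\label{LKP}
{\rm(i)} Restriction to $\Z$ is an isomorphism from the space of continuous
solutions of $-u''+Wu=Eu$ onto the space of solutions of $Jy=\Phi(E)y$.

{\rm(ii)} Let $E$ be real. The quadratic form of $-\partial_x^2+W-E$ on
$H^1(\R/2N\Z)$ has the same negative index and the same nullity as $J-\Phi(E)$
on $2N$-periodic sequences.
\end{lemma}

{\it Proof:} Given a sequence $y$, we look for a continuous $u$ with $u(n)=y_n$
which solves the equation on $\R\setminus\Z$. Put $m=u(n+\frac12)$. On the two
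halves of $[n,n+1]$ the function $u$ is determined by $y_n,m,y_{n+1}$. The jump
of $u'$ at $n+\frac12$ equals
\[
2c\cos\tfrac k2\,\big(y_n+y_{n+1}-2m\cos\tfrac k2\big).
\]
It has to equal $W_{n+1/2}\,m=-4c\cos^2\frac k2\,(1-a_n^{-1})\,m$, which holds
if and only if $m=a_n(y_n+y_{n+1})/(2\cos\frac k2)$. So there is exactly one
such function $u=u_y$. It satisfies
\begin{align*}
u'(n+0)&=2c\cos\tfrac k2\,\big(m-y_n\cos\tfrac k2\big)
=c\,\big(a_n(y_n+y_{n+1})-(1+\cos k)y_n\big),\\
-u'(n-0)&=c\,\big(a_{n-1}(y_n+y_{n-1})-(1+\cos k)y_n\big).
\end{align*}
Together with the definition of $W_n$ this gives
\be\label{KPid}
(-\partial_x^2+W-E)\,u_y=c\sum_n\big((J-\Phi(E))y\big)_n\,\delta_n ,
\ee
and (i) follows.

For (ii), write $H^1(\R/2N\Z)$ as the direct sum of $\{u_y\}$ and the space
$H_0$ of functions vanishing on $\Z$. By \eqref{KPid} the summands are
orthogonal for the form, and its value at $u_y$ is
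$c\,\langle(J-\Phi(E))y,y\rangle$ with $c>0$. On $H_0$ the form is positive
definite, because the cell $[n,n+1]$ contributes at least
$(1-3\pi^{-2}-\frac14|W_{n+1/2}|)\int_n^{n+1}|u'|^2$ and $\delta$ is small.
\qed

\section{A Liouville transformation}\label{Liou}

From now on the state is normalized unless stated otherwise. In this section
all constants are absolute. With $\hat f(\kappa)=\int_\R fe^{-i\kappa x}dx$,
define an even real Schwartz function $\psi$ by
\[
\hat\psi(\kappa)=\chi(\kappa)\,c(\kappa^2/4)
=\chi(\kappa)\frac{\kappa/2}{\sin(\kappa/2)},
\]
and put
\be\label{V}
V(x)=\sum_{n\in\Z}\Big(b_n\psi(x-n)-2A_n\psi(x-n-\tfrac12)\Big).
\ee
Comparing Fourier coefficients one finds $q_-^N(x)=4N^2V(2Nx)$. Since
$\hat\psi(0)=1$, $\hat\psi'(0)=0$ and $\hat\psi$ vanishes near
$2\pi\Z\setminus\{0\}$, Poisson summation gives
\be\label{poisson}
\sum_n\psi(x-n)=1,\qquad\sum_n(x-n)\psi(x-n)=0 .
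\ee

Let $S^b,S^A$ be the $N$-periodic sequences of mean zero with
$S_n^b-S_{n-1}^b=b_n$ and $S_n^A-S_{n-1}^A=A_n$, and let
$S_n=|S_n^b|+|S_n^A|$. For an $N$-periodic sequence $f$ put
$f^*(x)=\sum_n|f_n|(1+|x-n|)^{-2}$. Then $f^*(x)\le Cf^*(x')$ for
$|x-x'|\le1$, and
\be\label{star}
\|f^*\|_{L^\infty}\le C\max_n|f_n|,\qquad
\int_0^N(f^*)^2dx\le C\sum_{n=1}^N|f_n|^2,\qquad M^*\le CS^* .
\ee

\begin{proposition}\label{key}
Let $\max_nM_n\le\delta$ and $|E|\le3$. There are $N$-periodic functions $X$
and $r$, real for real $E$, such that $X'$ is Lipschitz, $|X'|\le\frac12$,
\be\label{keyest}
|X|\le CS^*,\qquad|X'|\le CM^*,\qquad|r|\le C(M^*)^2,
\ee
and such that the equation
\be\label{SL}
-(\omega^{-1}v')'+gv=\mu\,\omega v,\qquad\omega=1+X',\quad g=V+r,
\ee
has the following properties.

{\rm(i)} Its discriminant for the period $N$ at $\mu=E$ is
$(-1)^N\Delta_N(\Phi(E))$.

{\rm(ii)} If $E$ is real and $\lambda_n^N=\Phi(E)$, then $E$ is its $n$-th
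eigenvalue on $\R/2N\Z$, counted from $n=0$ with multiplicities.
\end{proposition}

The proof needs two lemmas. The first one explains the choice of $\psi$.

\begin{lemma}\label{kernels}
For $|E|\le3$ there are even Lipschitz functions $R_1,R_2$, real for real $E$,
with $|R_i|+|R_i'|\le C(1+|x|)^{-2}$ and
\[
-\tfrac12R_1''-2ER_1=c\,\delta_0-\psi,\qquad
-\tfrac12R_2''-2ER_2=c\,(\delta_{-1/2}+\delta_{1/2}-2\cos k\;\delta_0).
\]
\end{lemma}

{\it Proof:} One checks directly that one can take
\be\label{R2}
R_2(x)=-\frac{\sin(k(1-2|x|))}{\sin k}\quad\text{for }|x|\le\tfrac12,
\qquad R_2(x)=0\quad\text{otherwise}.
\ee
Define $R_1$ by
\[
\hat R_1(\kappa)=2\,\frac{c(E)-\chi(\kappa)c(\kappa^2/4)}{\kappa^2-4E}.
\]
For $|\kappa|\le4$ this is a multiple of a divided difference of the
holomorphic function $c$ at two points of modulus at most $4<\pi^2$. For
$|\kappa|\ge4$ one has $|\kappa^2-4E|\ge\kappa^2/4$. So $\hat R_1$ is smooth,
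and $F(\kappa)=\hat R_1(\kappa)-2c(E)(1+\kappa^2)^{-1}$ is
$O((1+|\kappa|)^{-4})$ together with its first two derivatives, uniformly in
$E$. Hence the inverse Fourier transforms of $F$ and $\kappa F$ are
$O((1+|x|)^{-2})$. That of $2(1+\kappa^2)^{-1}$ is $e^{-|x|}$.
\qed

\begin{lemma}\label{liouville}
Let $W$ be any periodic measure and $E\in\mathbb C$. Let $X$ be periodic with
the same period, and assume that $\omega=1+X'$ is Lipschitz,
$|\omega-1|\le\frac12$, and $\omega''$ is a measure. Put $f=\omega^{-1/2}$ and
\be\label{g}
g=\omega^{-2}\big(\omega W+\tfrac12\omega''\big)-\tfrac34\omega^{-3}(\omega')^2
+E(\omega-\omega^{-1}).
\ee
Then for $v\in H^1_{\rm loc}$,
\be\label{conj}
f\,(-\partial_x^2+W-E)(fv)=-(\omega^{-1}v')'+(g-E\omega)v .
\ee
If $X$ is real and $g$ is any bounded real periodic function, the substitution
$v=u\circ\phi$, $\phi(x)=x+X(x)$, turns $-(\omega^{-1}v')'+gv=\mu\omega v$ into
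$-u''+Uu=\mu u$, where $U\circ\phi=g/\omega$. It preserves periods.
\end{lemma}

{\it Proof:} For \eqref{conj} use $f(fv)''=(f^2v')'+ff''v$ and
$-ff''=\frac12\omega^{-2}\omega''-\frac34\omega^{-3}(\omega')^2$. The last
statement follows from $\omega^{-1}v'=u'\circ\phi$.
\qed

{\it Proof of Proposition \ref{key}:} Let $W^0=\sum_pW_p^0\delta_p$ be obtained
from \eqref{W} by replacing $A_n/a_n$ by $A_n$. Define
\be\label{rho}
\rho(x)=\sum_n\Big(b_nR_1(x-n)+A_n(R_2-2R_1)(x-n-\tfrac12)\Big).
\ee
By Lemma \ref{kernels},
\be\label{homol}
-\tfrac12\rho''-2E\rho=W^0-V,\qquad|\rho|+|\rho'|+|V|\le CM^* .
\ee
With the choice $\omega=1+\rho$, point masses of quadratic size would remain in
\eqref{g}. To cancel them, fix an even real function $\zeta$ supported in
$(-\frac14,\frac14)$, smooth away from $0$, with $\zeta(x)=-|x|$ near $0$ and
$\int\zeta=0$. Then $\frac12\zeta''+\delta_0$ is bounded. Put
\[
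t_p=(1+\rho(p))W_p-W_p^0,\qquad
\omega(x)=1+\rho(x)+\sum_{p\in\Z/2}t_p\,\zeta(x-p).
\]
One has $|t_p|\le CM^*(p)^2$ and $\omega(p)=1+\rho(p)$. Hence
$|\omega-1|+|\omega'|\le CM^*$, and $|\omega-1|\le\frac12$ if $\delta$ is small.
By \eqref{homol} and the definition of $t_p$, the measure
$\omega W+\frac12\omega''$ has no point masses, and
\[
\omega W+\tfrac12\omega''=V-2E\rho+O((M^*)^2).
\]
Since $\omega-\omega^{-1}=2\rho+O((M^*)^2)$, the function \eqref{g} satisfies
$g=V+r$ with $|r|\le C(M^*)^2$.

Next we integrate $\omega-1$. Summation by parts in \eqref{rho} shows that
\[
X^0(x)=\sum_n\Big(S_n^b\int_{x-n-1}^{x-n}R_1
+S_n^A\int_{x-n-3/2}^{x-n-1/2}(R_2-2R_1)\Big)
\]
is a primitive of $\rho$. It is $N$-periodic, has mean zero, and satisfies
$|X^0|\le CS^*$. As $\int\zeta=0$, the function
$X^1(x)=\sum_pt_p\int_{-\infty}^{x-p}\zeta$ is $N$-periodic with
$|X^1|\le C(M^*)^2$. It has mean zero because $\zeta$ is even. Thus
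$X=X^0+X^1$ satisfies $1+X'=\omega$ and \eqref{keyest}.

By Lemma \ref{LKP}(i) and \eqref{conj}, the map
$v\mapsto((-1)^n(fv)(n))_n$ is an isomorphism between the solutions of
\eqref{SL} with $\mu=E$ and the solutions of $Qy=\Phi(E)y$. It commutes with
the shift by $N$ up to the factor $(-1)^N$. This proves (i).

Let $E$ be real. By Lemma \ref{LKP}(ii) and \eqref{conj}, the form
$\int\omega^{-1}|v'|^2+(g-E\omega)|v|^2$ on $H^1(\R/2N\Z)$ has the same negative
index $i_-$ and nullity $i_0$ as $Q-\Phi(E)$. The identity
$\lambda_n^N=\Phi(E)$ and the conclusion of (ii) are both equivalent to
$i_-\le n<i_-+i_0$.
\qed

\section{Asymptotics of the periodic eigenvalues}\label{eig}

Let $0\le n\le N-1$, and let $E_n(V)=\lambda_n(q_-^N)/4N^2$ be the $n$-th
eigenvalue of $-\partial_x^2+V$ on $\R/2N\Z$. At the equilibrium one has
$\lambda_n^N\in[-2,0]$ and $E_n(0)\in[0,\pi^2/4]$. Moreover $\Phi(-1)<-3$ and
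$\Phi(3)>0.3$, and $\Phi$ is bi-Lipschitz on $[-1,3]$. So by the min-max
principle, if $\max M_n\le\delta$ with $\delta$ small, then $E_n(V)\in[-1,3]$
and there is a unique $E\in[-1,3]$ with $\lambda_n^N=\Phi(E)$. It satisfies
\be\label{E}
C^{-1}|E-E_n(V)|\le e_n^-\le C|E-E_n(V)| .
\ee
We first prove an inequality whose constant does not depend on $N$ or on the
scaling of the state.

\begin{proposition}\label{sup}
Let $(b,a)$ be normalized with $\max M_n\le\delta$, and let
$d=\max_n(|b_{n+1}-b_n|+|a_{n+1}-a_n|)$. With an absolute constant $C$,
\[
\max_{0\le n\le N-1}e_n^\pm\le C\big(\max_nM_n^2+d\,\max_nS_n\big).
\]
\end{proposition}

{\it Proof:} Take $E$ as in \eqref{E}. By Proposition \ref{key}(ii) and Lemma
\ref{liouville}, $E=E_n(U)$ with $U\circ\phi=(V+r)/\omega$. Hence
\[
|E-E_n(V)|\le\|U\circ\phi-V\circ\phi\|_{L^\infty}
\le C\max_nM_n^2+\|X\|_{L^\infty}\|V'\|_{L^\infty}.
\]
By \eqref{poisson}, $\sum_n\psi'(x-n)=0$. So in the series for $V'(x)$ we may
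replace $b_n$ and $A_n$ by $b_n-b_{[x]}$ and $A_n-A_{[x]}$. This gives
$\|V'\|_{L^\infty}\le Cd$, and \eqref{keyest} concludes the proof.
\qed

{\it Proof of Theorem \ref{T1}:} Constants now depend on a bound for the norms
of $\alpha,\beta$ in $C_0^s$. Both sides of the asserted formulas are bounded,
so we may assume that $\eps$ is small. By \eqref{poisson} and Taylor's formula,
\[
\sum_n\beta(n/N)\,\psi(x-n)=\beta(x/N)+O(N^{-s}),
\]
and likewise for $\alpha$. Integrating over a period we get
$\bar b,\ \bar a-1=O(\eps N^{-s})$. Hence passing to $(b^\circ,a^\circ)$ changes
the entries and the eigenvalues of $Q$ by $O(\eps N^{-s})$, and the potential
\eqref{V} of $(b^\circ,a^\circ)$ satisfies
\be\label{Vapprox}
V(2Nx)=\eps\,\tilde q_-(x)+O(\eps N^{-s}).
\ee
Thus $E_n(V)=\tilde\lambda_n^-/4N^2+O(\eps N^{-s})$. For $(b^\circ,a^\circ)$ we
have $M_n\le C\eps$, $S_n\le C\eps N$ and $d\le C\eps N^{-\min(s,1)}$. So
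Proposition \ref{sup} gives $e_n^-\le C\eps^2N^{1-\min(s,1)}$. This equals
$C\eps^2$ if $s\ge1$, and it is at most $C\eps N^{-s}$ if $s<1$ and
$\eps\le1/N$. The statement for $\lambda_n^\pm$ follows from
$\|q_\pm-\tilde q_\pm\|_{L^\infty}\le CN^{-\min(s,1)}$.
\qed

{\it Proof of Corollary \ref{C1}:} The first two formulas follow from Theorem
\ref{T1}, $\Phi(E)=-2+E+O(E^2)$ and $\lambda_n^\pm=O(1+n^2)$. The third follows
from Theorem \ref{T1} and the classical estimate
$\lambda_n(q)=4\pi^2\ell^2+O(\ell^{-2})$ for $n=2\ell-1,2\ell$, applied to
$q=\tilde q_\pm$.

For completeness we prove this estimate. Let $q$ lie in a bounded subset of
$C_0^2$. Then $\lambda=\lambda_n(q)=4\pi^2\ell^2+O(1)$, so we may assume that
$\ell$ is large. Apply Lemma \ref{liouville} with $W=q$, $E=\lambda$ and
$\omega=1-q/2\lambda$. Then \eqref{g} gives $g=O(\lambda^{-1})$. Comparing
indices as before, $\lambda$ is the $n$-th eigenvalue of a Hill operator on
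$\T$ whose potential is $O(\ell^{-2})$ in $L^\infty$.
\qed

\section{States of low regularity}\label{rough}

In this section $\eps=(2N)^{-2}$ and $\|w\|_{-1}\le R$. Constants depend only
on $R$, and integrals and norms are taken over $\T$. Since $\|w\|_0\le RN$, we
have $M_n\le C\eps N^{1/2}\|w\|_0\le CN^{-1/2}$. So Proposition \ref{key}
applies for $N\ge N_0(R)$. Given $|E|\le3$, we rescale its functions by
\[
q=q_-^N,\qquad\xi(x)=\frac{X(2Nx)}{2N},\qquad h(x)=4N^2r(2Nx).
\]
By \eqref{star}, \eqref{keyest} and Parseval's identity,
\be\label{scaled}
\|\xi\|_{L^2}\le C\eps\|w\|_{-1},\quad
\|\xi\|_{L^\infty}+\|\xi'\|_{L^2}\le C\eps\|w\|_0,\quad
\|h\|_{L^1}\le C\eps\|w\|_0^2 .
\ee
For the first bound we used that the $j$-th Fourier coefficient of $S^b$ has
modulus $\eps|\hat\beta_j|/|2\sin(\pi j/N)|$, and similarly for $S^A$. In
\eqref{qN} only $|j|\le4N/5$ occur. The moduli $|\hat\alpha_j|,|\hat\beta_j|$
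are even and $N$-periodic in $j$, and $N-|j|$ is comparable to $|j|$ for
$N/2\le|j|\le4N/5$. Therefore
\be\label{qs}
\|q\|_{H^s}\le C\|w\|_s,\qquad-1\le s\le1 .
\ee

For real $E$ and $0\le t\le1$ consider on $\T$ the eigenvalue problem
\be\label{family}
-(\omega_t^{-1}v')'+g_tv=\lambda\omega_tv,\qquad
\omega_t=1+t\xi',\quad g_t=q+th,
\ee
with eigenvalues $\Lambda_0(t)\le\Lambda_1(t)\le\cdots$. Thus
$\Lambda_n(0)=\lambda_n(q)$. If $\lambda_n^N=\Phi(E)$, then
$\Lambda_n(1)=4N^2E$ by Proposition \ref{key}(ii). The forms associated with
\eqref{family} depend analytically on $t$. By the Rellich--Kato theorem
\cite[Chapter VII]{Ka}, the eigenvalues can be arranged in analytic branches
$\lambda(t)$, with analytic real eigenfunctions $v$ normalized by
$\int\omega_tv^2=1$. In particular each $\Lambda_n$ is continuous and piecewise
analytic.

Fix $0\le n\le N-1$ and put $\nu=1+n$. Split $q=q_<+q_>$, where $q_<$ consists
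of the terms of \eqref{qN} with $|j|\le\nu$. Let $\sigma$ and $\sigma_>$ be the
primitives of mean zero of $q$ and $q_>$.

\begin{lemma}\label{deriv}
If a branch satisfies $\lambda(t)=\Lambda_n(t)$ at some $t$, then at this $t$
one has $\|v\|_{L^\infty}\le C$ and
\[
\dot\lambda=-\int\xi\,q_<'\,v^2
+O\big(\eps\|w\|_0^2+\nu^2\|\xi\|_{L^2}\|\sigma_>\|_{L^2}\big).
\]
\end{lemma}

{\it Proof:} Put $D=\eps\|w\|_0^2$ and $p=v'/\omega_t$. Note that $D\le C$, and
that by \eqref{qs}
\be\label{sigma}
\|\sigma\|_{L^2}\le C,\qquad
\|\sigma\|_{L^\infty}+\|\sigma_>\|_{L^\infty}+\nu\|\sigma_>\|_{L^2}
+\|q\|_{L^2}\le C\|w\|_0 .
\ee
Lemma \ref{eigenf}, applied with $G=\sigma+t\int_0^xh$, gives
\be\label{vp}
|\lambda|\le C\nu^2,\qquad|v|\le C,\qquad|p|\le C(\nu+|\sigma|).
\ee
In particular $\|\xi p\|_{L^\infty}\le C\eps\|w\|_0(N+\|w\|_0)\le C$.

Differentiating the Rayleigh quotient we get
$\dot\lambda=\int hv^2-\int\xi'(p^2+\lambda v^2)$. As
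$p'=(g_t-\lambda\omega_t)v$, one has $(p^2+\lambda v^2)'=2g_tvp$. Hence
\[
\dot\lambda=\int hv^2+2\int\xi g_tvp
=2\int\xi q_<vp+2\int\xi q_>vp+O(D).
\]
In the first integral insert $2vp=(v^2)'-2t\xi'vp$ and integrate by parts:
\[
2\int\xi q_<vp=-\int\xi q_<'v^2-\int\xi'q_<\,(v^2+2tv\,\xi p).
\]
The last term is $O(\|\xi'\|_{L^2}\|q\|_{L^2})=O(D)$. In the second integral
write $q_>=\sigma_>'$ and integrate by parts:
\[
\int\xi q_>vp=-\int\sigma_>\Big(\xi'vp+\xi\omega_tp^2
+\xi(g_t-\lambda\omega_t)v^2\Big).
\]
By \eqref{vp} this is bounded by a constant times
\begin{align*}
&\nu^2\|\sigma_>\|_{L^2}\|\xi\|_{L^2}+\nu\|\sigma_>\|_{L^2}\|\xi'\|_{L^2}\\
&\quad+\|\sigma_>\|_{L^\infty}\Big(\|\xi'\|_{L^2}\|\sigma\|_{L^2}
+\|\xi\|_{L^2}\|q\|_{L^2}
+\|\xi\|_{L^\infty}\big(\|\sigma\|_{L^2}^2+\|h\|_{L^1}\big)\Big).
\end{align*}
By \eqref{scaled} and \eqref{sigma}, all terms except the first are $O(D)$.
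\qed

{\it Proof of Theorem \ref{T2}:} Take $E$ as in \eqref{E}. Then
$e_n^-\le C\eps|\Lambda_n(1)-\Lambda_n(0)|$. For $-1\le s\le1$, \eqref{qs} gives
\[
\|q_<'\|_{L^2}+\nu^2\|\sigma_>\|_{L^2}\le C\nu^{1-s}\|w\|_s .
\]
So Lemma \ref{deriv} and \eqref{scaled} imply that for all but finitely many
$t$,
\[
|\dot\Lambda_n|\le C\eps\big(\|w\|_0^2+\nu^{1-s}\|w\|_{-1}\|w\|_s\big).
\]
Integration in $t$ gives the first inequality. The second follows from
$\nu\le N$ and $\|w\|_0^2\le N^{1-s}\|w\|_{-1}\|w\|_s$.
\qed

{\it Proof of Corollary \ref{C2}:} (i) The part of $\|w^N\|_{-1}^2$ coming from
$|j|>L$ tends to zero as $L\to\infty$, uniformly in $N$. Hence
$\|w^N\|_0=o(N)$, and $q_\pm^N\to q_\pm$ in $H^{-1}$. Theorem \ref{T2} with
$s=0$ gives $\max_ne_n^\pm=o(N^{-2})$. It remains to note that $\lambda_n(q)$ is
continuous on $H^{-1}$, by the min-max principle and the form bound in the
proof of Lemma \ref{eigenf}.

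(ii) Since $\sum\log a_n=0$ and $\log a_n\le A_n$, we have $\sum A_n\ge0$.
Moreover
\[
\mathcal H-N=\tfrac12\sum b_n^2+\sum A_n^2+2\sum A_n\le RN^{-3}.
\]
So at all times $\bar b=0$ and $\bar a=1+O(N^{-4})$, and $(b^\circ,a^\circ)$
satisfies $\|w\|_0\le C$. By \eqref{normal} the eigenvalues of
$Q(b^\circ,a^\circ)$ are constant in time up to $O(N^{-4})$. Now apply Theorem
\ref{T2} with $s=0$, and use that $\Phi$ is bi-Lipschitz on $[-1,3]$.
\qed

\section{Optimality of the error terms}\label{opt}

In this section we prove Theorem \ref{T3}.

\medskip

{\it Proof of (i):} Take $\alpha=0$ and $\beta=N^{-s}\cos2\pi Nx$. Then
$\lambda_0^N=-2+\eps N^{-s}$. On the other hand $\tilde\lambda_0^-\le0$, because
the potential has mean zero, and so $\Phi(\tilde\lambda_0^-/4N^2)\le-2$.

Next take $\alpha=0$ and $\beta=\cos2\pi x$, and let $N\to\infty$ with $\eps$
fixed. Test functions localized near the minimum of $\beta$ show that
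$\lambda_0^N\to-2-\eps$ and $\tilde\lambda_0^-/4N^2\to-\eps$. Finally
$\Phi(-\eps)\le-2-\eps-\eps^2/12$.
\qed

{\it Proof of (ii):} Let $\mu_i(\theta)=\lambda_i(\theta\cos4\pi x)$ for
$i=0,1$. These are the lowest periodic and antiperiodic eigenvalues on
$[0,\frac12]$, so they are concave in $\theta$. For $\theta>0$ one has
$\mu_0(\theta)<\mu_0(0)$ and, testing with $\sin2\pi x$,
$\mu_1(\theta)\le\mu_1(0)-\theta/2$.

Take $\beta=\cos2\pi x$ and $\alpha=\sin2\pi x$. Then $q_-$ and $\tilde q_-$ are
translates of $\theta\cos4\pi x$, with $\theta^2=5$ and
$\theta^2=5+4\sin\frac\pi N$ respectively. By concavity
$\tilde\lambda_0^-\le\lambda_0^--c/N$. As the error with $\tilde\lambda_0^-$ is
$O(N^{-4})$, the first claim follows.

Now take $\alpha=0$ and $\beta=\theta\cos2\pi x$ with $\theta>0$ small. For
$N\ge5$ one has $q_-^N=\theta_N\cos4\pi x$, where
$\theta_N=\theta\,\frac{\pi/N}{\sin(\pi/N)}\ge\theta(1+N^{-2})$. By concavity
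$\lambda_1(q_-^N)\le\tilde\lambda_1^--\frac12\theta N^{-2}$. By Theorem
\ref{T2}, $e_1^-\le C\theta^2N^{-4}$. For small $\theta$ the second claim
follows.
\qed

{\it Proof of (iv) and of the second part of (iii):} Let $N$ be even, $a_n=1$
and $b_n=\tau(-1)^n$. Then $Q^2=Q(0,1)^2+\tau^2$, and hence
\[
\lambda_0^N=-\sqrt{4+\tau^2}=-2-\tau^2/4+O(\tau^4).
\]
On the other hand $V=\pi\tau\cos\pi x$. Its ground state is $2$-periodic, so
$E_0(V)=-\tau^2/2+O(\tau^3)$ uniformly in $N$. Thus
$e_0^-=\tau^2/4+O(\tau^3)$. The norm $\|w\|_s$ is comparable to $\tau N^{2+s}$.
Choose $\tau=N^{-2-s}$ for (iii) and $\tau=1/N$ for (iv).
\qed

{\it Proof of the first part of (iii):} Let $\theta>0$ and $\ell+1\le N/5$, and
assume that $\eta:=(1+\theta)/\ell$ is small. All constants in this proof are
absolute. For $\varsigma=\pm1$ put
\[
\alpha_n=\varsigma\cos\frac{2\pi(n+\frac12)}N,\qquad
\beta_n=2\varsigma\cos\frac{2\pi n}N
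+\theta\sum_{j=\ell,\ell+1}\frac{\sin(\pi j/N)}{\pi j/N}\cos\frac{2\pi jn}N .
\]
Then $\|w\|_{-1}\le C$ and $\|w\|_0+\max_n(|\alpha_n|+|\beta_n|)\le C\eta\ell$.
The lowest mode cancels in \eqref{qN}, so that
\[
q=q_-^N=\theta\,\big(\cos4\pi\ell x+\cos4\pi(\ell+1)x\big)
\]
does not depend on $\varsigma$. Let $\lambda^N_{2\ell}=\Phi(E)$ and consider the
family \eqref{family}.

We first compute $\xi$. By \eqref{rho}, $\rho(2Nx)$ is the sum of
$\varsigma\eps\hat R_2(2\pi/N)\cos4\pi x$ and of modes $e^{4\pi ijx}$ with
$|j|\ge\ell$. Its $L^2$-norm is $O(\eps\eta\ell)$. The contribution of $X^1$ to
$\xi$ is $O(\eps^2\eta^2\ell^2/N)$. Hence
\be\label{xi}
\xi=-\varsigma\eps c_*\sin4\pi x+O(\eps\eta)\quad\text{in }L^2,
\qquad c_*=-\frac{\hat R_2(2\pi/N)}{4\pi}.
\ee
By \eqref{R2}, $c_*$ lies between two positive constants.

Next we compute the eigenfunctions. Since $b_{-n}=b_n$ and $A_{-n-1}=A_n$, the
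functions $\omega_t,g_t$ are even and $\xi$ is odd. By Lemma \ref{liouville},
the substitution $v(x)=u(x+t\xi(x))$ turns \eqref{family} into
$-u''+U_tu=\lambda u$, with $U_t$ even and
\[
\|U_t\|_{L^\infty}\le C(\theta+\eps\eta^2\ell^2)\le C\eta\ell .
\]
For small $\eta$ there are therefore exactly one even and one odd
eigenfunction, up to sign, whose eigenvalue lies within $C\eta\ell$ of
$4\pi^2\ell^2$. These two eigenvalues are analytic branches, and they equal
$\Lambda_{2\ell-1}(t),\Lambda_{2\ell}(t)$ in some order. From
$(4\pi^2j^2-\lambda)\hat u_j=-(U_tu)\hat{}_j$ and the Cauchy--Schwarz
inequality,
\[
\sum_{|j|\ne\ell}|\hat u_j|
\le C\eta\ell\Big(\sum_{|j|\ne\ell}(j^2-\ell^2)^{-2}\Big)^{1/2}\le C\eta .
\]
Since also $\ell\|\xi\|_{L^\infty}\le C\eta$, we obtain
\be\label{v2}
v^2=1\pm\cos4\pi\ell x+O(\eta)\quad\text{in }L^\infty,
\ee
with the upper sign for the even branch.

For $n=2\ell-1,2\ell$ one has $q_>=0$. Insert \eqref{xi} and \eqref{v2} into
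Lemma \ref{deriv}. Among the resulting trigonometric integrals the only nonzero
one is $\int\sin4\pi x\,\sin4\pi(\ell+1)x\,\cos4\pi\ell x=\frac14$. As
$\|w\|_0^2\le C(1+\theta^2)\le C(1+\eta\theta\ell)$, we get
\[
\dot\lambda=\mp\varsigma\pi c_*\,\eps\theta\ell+O(\eps\eta\theta\ell+\eps).
\]
So there are $\eta_0,C_0>0$ such that, if $\eta\le\eta_0$ and
$\theta\ell\ge C_0$, then $\mp\varsigma\dot\lambda\ge c\,\eps\theta\ell$ for all
$t$. The problem at $t=0$ does not depend on $\varsigma$. Hence we can choose
$\varsigma$ so that a branch starting at $\Lambda_{2\ell}(0)$ increases. Then
$\Lambda_{2\ell}(1)-\Lambda_{2\ell}(0)\ge c\,\eps\theta\ell$, and \eqref{E}
gives $e_{2\ell}^-\ge c\,\eps^2\theta\ell$.

Finally take $\theta=\theta_0\ell^{-s}$, with $\theta_0=\eta_0/2$ if $s<1$ and
$\theta_0=C_0$ if $s=1$. Then $\|w\|_s$ is bounded, and both conditions hold
for $\ell\ge\ell_0(s)$.
\qed

\section{Asymptotics of the discriminant}\label{disc}

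Let $\xi$ and $g$ be complex valued functions of period $1/2$, with $g$
integrable and $\|\xi'\|_{L^\infty}\le\frac12$. Put $\omega=1+\xi'$ and
$\phi(x)=x+\xi(x)$. Denote by $\mathcal D(z;\xi,g)$ the discriminant of
$-(\omega^{-1}v')'+gv=z^2\omega v$. Thus $\mathcal D(z;0,q)=\Delta(z^2,q)$.

\begin{lemma}\label{dyson}
If $|\mathrm{Im}\,z|$, $(1+|z|)\|\xi\|_{L^\infty}$, $\|g\|_{L^1}$ and
$\|q\|_{L^1}$ are at most $K$, then
\[
|\mathcal D(z;\xi,g)-\Delta(z^2,q)|
\le C(K)\,\frac{\|\xi\|_{L^\infty}+\|g-q\|_{L^1}}{1+|z|}.
\]
\end{lemma}

{\it Proof:} Write the equation as the system $v'=\omega p$,
$p'=-z^2\omega v+gv$. For $g=0$ its propagator from $x'$ to $x$ is the one of
$-u''=z^2u$ over the complex length $\phi(x)-\phi(x')$. Let
$\mathsf s(y)=z^{-1}\sin zy$. Expanding in $g$ and taking the trace gives
\[
\mathcal D=2\cos\frac z2+\sum_{m\ge1}\ \int\limits_{0<x_1<\dots<x_m<1/2}\
\prod_{j=1}^m\mathsf s\big(\phi(x_{j+1})-\phi(x_j)\big)\,g(x_j)\,dx_1\cdots dx_m,
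\]
where $x_{m+1}=x_1+\frac12$. Within distance $2\|\xi\|_{L^\infty}$ of
$[0,\frac12]$ one has $|\mathsf s|\le C(1+|z|)^{-1}$ and $|\mathsf s'|\le C$.
Replacing $g$ by $q$ therefore changes the $m$-th term by at most
$C^m\|g-q\|_{L^1}(1+|z|)^{-m}/(m-1)!$. Replacing $\xi$ by $0$ does not change
the term $m=1$, as $\phi(x_1+\frac12)-\phi(x_1)=\frac12$. For $m\ge2$ it changes
the $m$-th term by at most $C^m\|\xi\|_{L^\infty}(1+|z|)^{1-m}/(m-1)!$. Summing
over $m$ gives the claim.
\qed

{\it Proof of Theorem \ref{T4}:} Let $E=z^2/4N^2$. For normalized states we only
use $|E|\le3$. By Proposition \ref{key}(i), in the notation of Section
\ref{rough},
\[
(-1)^N\Delta_N(\Phi(E))=\mathcal D(z;\xi,q_-^N+h).
\]
By \eqref{scaled}, $\|\xi\|_{L^\infty}+\|h\|_{L^1}\le CN^{-2}$. Lemma
\ref{dyson} gives the first formula, and \eqref{sym} gives the second.

For the states \eqref{sample}, the identity \eqref{normal} shows that
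$\Delta_N(\Phi(E))$ is the discriminant of $(b^\circ,a^\circ)$ at
$(\Phi(E)-\bar b)/\bar a$. Since $|E|\le25/9$ and $\Phi'\ne0$, this point equals
$\Phi(E')$ with $|E'|\le3$ and $4N^2E'=z^2+\gamma$, where $\gamma=O(N^{-s})$.
One of the square roots of $z^2+\gamma$ is at bounded distance from $z$. By the
first part, $(-1)^N\Delta_N(\Phi(E))$ thus equals
\[
\Delta(z^2+\gamma,q_-^N)=\Delta(z^2,q_-^N-\gamma)
\]
up to $O(N^{-2}(1+|z|)^{-1})$. By \eqref{Vapprox},
$q_-^N-\gamma=\tilde q_-+O(N^{-s})=q_-+O(N^{-\min(s,1)})$. Lemma \ref{dyson}
with $\xi=0$ concludes the proof.
\qed

\appendix
\section{Auxiliary results}

\begin{lemma}\label{eigenf}
Let $\omega,g$ be real bounded functions on $\T$ with
$\frac12\le\omega\le\frac32$. Assume that $g$ has a primitive $G$ on $[0,1]$
with $\|G\|_{L^2(0,1)}+|\int_0^1g|\le K$. Let $\lambda$ be the $n$-th eigenvalue
of $-(\omega^{-1}v')'+gv=\lambda\omega v$ on $\T$, let $v$ be a real
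eigenfunction with $\int\omega v^2=1$, and put $p=v'/\omega$. Then, with
$C=C(K)$,
\[
-C\le\lambda\le C(1+n)^2,\qquad|v|\le C,\qquad|p-Gv|\le C(1+n).
\]
\end{lemma}

{\it Proof:} For real $f\in H^1(\T)$ one has
$\int gf^2=f(0)^2\int g-2\int Gff'$. Using
$\|f\|_{L^\infty}^2\le C\|f\|_{L^2}\|f\|_{H^1}$ we obtain
\[
\Big|\int gf^2\Big|\le\frac12\int\omega^{-1}(f')^2+C\int\omega f^2 .
\]
The bounds on $\lambda$ follow by the min-max principle. With
$\mu=\max(\lambda,1)$, taking $f=v$ also gives $\|p\|_{L^2}^2\le C\mu$.

The function $P=p-Gv$ satisfies
\[
v'=\omega(P+Gv),\qquad P'=-\omega(\lambda v+GP+G^2v).
\]
Hence $e=\mu v^2+P^2$ satisfies
\[
|e'|=2\omega\big|(\mu-\lambda-G^2)vP+G(\mu v^2-P^2)\big|\le C(1+G^2)\,e ,
\]
where we used $0\le\mu-\lambda\le C$. By Gronwall's inequality,
$\max e\le C\min e$ on $[0,1]$. Finally
\[
\min\sqrt e\le\int_0^1\big(\sqrt\mu\,|v|+|p|+|Gv|\big)\le C\sqrt\mu .
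\]
So $e\le C\mu$, which gives the bounds on $v$ and $P$.
\qed

\end{document}
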